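\documentclass[nonacm,manuscript,acmsmall]{acmart}
\usepackage{mathtools,stmaryrd,mathpartir}

\newcommand{\lang}{\lambda_{\mathsf{delim}}}
\newcommand{\IT}{\mathbf{IT}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\lat}{\mathord{\blacktriangleright}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\TauC}{\mathsf{Tau}}
\newcommand{\Tick}{\mathsf{Tick}}
\newcommand{\Vis}{\mathsf{Vis}}
\newcommand{\getval}{\mathsf{get\_val}}
\newcommand{\getfun}{\mathsf{get\_fun}}
\newcommand{\NatOp}{\mathsf{NatOp}_{\oplus}}
\newcommand{\IfT}{\mathsf{If}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\istep}{\rightsquigarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cc}{\mathbin{::}}
\newcommand{\kapp}{\mathbin{@}}
\newcommand{\hole}{\square}
\newcommand{\ereset}[1]{\mathsf{reset}(#1)}
\newcommand{\eshift}[2]{\mathsf{shift}\ #1.\,#2}
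\newcommand{\erec}[1]{\mathsf{rec}\ f\,x = #1}
\newcommand{\econt}[1]{\mathsf{cont}\ #1}
\newcommand{\tcont}[2]{\mathsf{cont}(#1,#2)}
\newcommand{\eif}[1]{\mathsf{if}(#1,e_1,e_2)}
\newcommand{\vp}{\vdash_{\mathsf{p}}}
\newcommand{\cterm}[1]{\langle #1\rangle_{\mathsf{term}}}
\newcommand{\ceval}[1]{\langle #1\rangle_{\mathsf{eval}}}
\newcommand{\ccont}[1]{\langle #1\rangle_{\mathsf{cont}}}
\newcommand{\cmcont}[1]{\langle #1\rangle_{\mathsf{mcont}}}
\newcommand{\cret}[1]{\langle #1\rangle_{\mathsf{ret}}}
\newcommand{\mk}{\mathit{mk}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\br}{\mathrm{br}}

\begin{document}
\title{Adequacy for Delimited Continuations in Guarded Interaction Trees, by Counting Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stepanenko, Nardino, Marionneau, Frumin, Timany and Birkedal interpret a typed
higher-order language with recursion, \texttt{shift} and \texttt{reset} in
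Guarded Interaction Trees, and prove the model sound and computationally
adequate for an abstract machine. Their adequacy proof builds a biorthogonal
logical relation inside a separation logic. We give an elementary proof that
needs neither. Each machine transition is matched by zero, one or two reductions
of the denotation, and those matched by none decrease a syntactic rank.
Since trees reduce deterministically and well-typed programs do not get stuck,
adequacy follows by induction on two natural numbers. The argument applies to
every program that does not get stuck, typed or not, and it determines the exact
number of reductions that the denotation takes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Guarded Interaction Trees, or GITrees~\cite{FTB24}, are a domain for the
denotational semantics of higher-order languages with effects. Stepanenko et
al.~\cite{ESOP25,Source} extended them with effects that can inspect their own
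continuation. Their central application is a direct-style model of $\lang$, a
call-by-value language with \texttt{shift}, \texttt{reset} and answer-type
modification. The main theorem about this model is \emph{computational adequacy}:
if the denotation of a well-typed program reduces to a number, then the abstract
machine returns that number.

The existing proof has several layers. It derives weakest precondition rules for
the four control effects in the Iris separation logic. Inside that logic it
relates syntax to semantics at the level of configurations, metacontinuations,
continuations, expressions, values and environments. It then proves a fundamental
lemma for these relations, and leaves the logic by means of the adequacy theorem
for weakest preconditions. In this paper we show that computational adequacy needs
none of these layers.

\paragraph{Overview of the proof.}
In a domain-theoretic model, soundness says that a transition leaves the
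denotation unchanged, which tells us nothing about programs that run forever.
In GITrees soundness says more, because function calls and control operations
leave a visible reduction step. We can therefore treat the interpretation as a
compiler into a deterministic target language, and borrow an argument from
compiler verification~\cite{Leroy09}.

Suppose that the denotation of a program reaches $n$ in $m$ steps. Then the machine
can make at most $m$ visible transitions. It cannot make infinitely many invisible
ones in a row, since these only consume syntax. So it stops. By type safety it
stops with a result, and by determinism that result is $n$. Continuations and
answer types enter this argument only through an ordinary syntactic proof of type
safety and the one-step calculation that establishes soundness.

\paragraph{Summary of contributions.}
We give:
\begin{itemize}
\item A proof of the adequacy theorem of~\cite[Section~5]{Source}
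  (Theorem~\ref{thm:adequacy}) with no logical relation, program logic or L\"ob
  induction. We also prove the soundness theorem on which it rests
  (Theorem~\ref{thm:sound}).
\item A sharper statement, with the same proof, that counts steps and covers all
  programs that do not get stuck (Proposition~\ref{prop:exact}).
\end{itemize}
From~\cite{Source} we take only definitions. From~\cite{FTB24} we take the type of
GITrees and the computation rules of its basic operations, all of which are stated
in Section~\ref{sec:gitrees}. The origins of the techniques are discussed in
Section~\ref{sec:related}.

\section{Guarded Interaction Trees}
\label{sec:gitrees}

This section collects the facts about GITrees that we need.

\paragraph{Guarded types.}
We work in ordinary mathematics, with the model of guarded types that underlies
Iris~\cite{Iris18}. A type is a complete ordered family of equivalences: a set with
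equivalence relations ${=_0}\supseteq{=_1}\supseteq\cdots$ whose intersection is
equality, and in which coherent sequences have limits. Functions between types
are non-expansive, that is, they preserve each $=_i$. The type $\lat X$ has exactly
one element $\Next(x)$ for each $x\in X$. Any two of its elements are related by
$=_0$, and $\Next(x)=_{i+1}\Next(y)$ iff $x=_i y$. We put
$(\lat f)(\Next(x))=\Next(f(x))$. If $X$ is inhabited and $g:\lat X\to X$, the
guarded equation $x=g(\Next(x))$ has a unique solution, which is non-expansive in
$g$. The unindexed symbol $=$ always means equality of elements, so $\Next$ is
injective.

\paragraph{Trees and operations.}
The type of GITrees comes with an isomorphism
\[
 \IT \;\cong\; \Nat+\lat(\IT\to\IT)+\mathsf{Error}+\lat\IT+
 \textstyle\sum_{o}\mathit{Ins}_o\times(\mathit{Outs}_o\to\lat\IT),
\]
where $o$ ranges over the effects. The injections are called $\Ret$, $\Fun$,
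$\Err$, $\TauC$ and $\Vis_o$, and $\Tick$ abbreviates $\TauC\circ\Next$. We use $t$
for arbitrary trees and $a$ for \emph{tree values}, those of the form $\Ret(n)$ or
$\Fun(g)$. A function $H:\IT\to\IT$ is a \emph{homomorphism} if it fixes errors and
\begin{equation}\label{eq:hom}
 H(\Tick(t))=\Tick(H(t)),\qquad
 H(\Vis_o(x,\kappa))=\Vis_o(x,\lat H\circ\kappa).
\end{equation}
Homomorphisms include the identity and are closed under composition.
Frumin et al.~\cite[Section~3]{FTB24} define operations for which the six maps
\begin{equation}\label{eq:homs}
 \getval(-,f),\quad \getfun(-,f),\quad t\bullet(-),\quad
 \NatOp(t,-),\quad \NatOp(-,a),\quad \IfT(-,t_1,t_2)
\end{equation}
are homomorphisms, and
\begin{equation}\label{eq:ops}
\begin{gathered}
 \getval(a,f)=f(a),\qquad \getfun(\Fun(g),f)=f(g),\\
 \Fun(\Next(g))\bullet a=\Tick(g(a)),\qquad
 \IfT(\Ret(n),t_1,t_2)=t_{\br(n)},\\
 \NatOp(\Ret(n_1),\Ret(n_2))=\Ret(\overline{n_1\oplus n_2}).
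\end{gathered}
\end{equation}
Here $\overline{n_1\oplus n_2}$ is the result of the arithmetic operation $\oplus$,
and $\br(n)\in\{1,2\}$ is the branch selected by testing $n$ for zero.

\paragraph{Reification and reduction.}
The model of $\lang$ uses the four effects in Figure~\ref{fig:effects}. A
\emph{state} is a pair $s=(t,\sigma)$, where $\sigma$ is a list of functions
$\lat\IT\to\lat\IT$. Reduction of states has two rules:
\[
 (\Tick(t),\sigma)\istep(t,\sigma),\qquad
 (\Vis_o(x,\kappa),\sigma)\istep(t,\sigma')
 \quad\text{if } r_o(x,\sigma,\kappa)=(\Next(t),\sigma').
\]
We write $\istep^m$ for exactly $m$ reductions, and $\istep^*$ for the union of
these relations.

\begin{figure}[t]
\small
\[
\begin{array}{llll}
 o & \mathit{Ins}_o & \mathit{Outs}_o & \text{reifier}\\ \hline
 \mathtt{reset} & \lat\IT & \lat\IT
   & r_o(x,\sigma,\kappa)=(x,\kappa\cc\sigma)\\
 \mathtt{shift} & (\lat\IT\to\lat\IT)\to\lat\IT & \lat\IT
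   & r_o(f,\sigma,\kappa)=(f(\kappa),\sigma)\\
 \mathtt{appcont} & \lat\IT\times\lat(\IT\to\IT) & \lat\IT
   & r_o((\Next(t),\Next(g)),\sigma,\kappa)=(\Next(g(t)),\kappa\cc\sigma)\\
 \mathtt{pop} & \lat\IT & 0
   & r_o(x,\kappa'\cc\sigma,\kappa)=(\kappa'(x),\sigma)\\
 &&& r_o(x,[],\kappa)=(x,[])
\end{array}
\]
\caption{Effects and reifiers of~\cite{Source}. These reifiers never fail, so we
drop the option type.}
\label{fig:effects}
\end{figure}

\begin{lemma}[Determinism]\label{lem:det}
If $s\istep^j s'$ and $s\istep^m(\Ret(n),\sigma)$, then $j\le m$ and
$s'\istep^{m-j}(\Ret(n),\sigma)$.
\end{lemma}
\begin{proof}
The constructors are injective with disjoint images, $\Next$ is injective, and each
$r_o$ is a function. Hence a state has at most one successor, and
$(\Ret(n),\sigma)$ has none.
\end{proof}

\section{Modeling Delimited Continuations}
\label{sec:delim}

We use the language, machine and interpretation of~\cite[Section~5]{Source}. That
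paper does not print the transitions and semantic clauses for the fragment without
control operators. We write out the standard ones, in the evaluation order fixed by
its grammar of contexts and its typing rules. We also make the coercions $\Next$,
$\lat$ and $\mathsf{cont}$ explicit.

\subsection{Syntax and Operational Semantics of \texorpdfstring{$\lang$}{the Language}}

There are three kinds of binary construct. Function application evaluates its left
operand first, while arithmetic and continuation application ($\kapp$) start on the
right. To treat them together we list operands in evaluation order:
\[
 b(e,e')\quad\text{stands for one of}\quad e\ e',\qquad e'\oplus e,\qquad e'\kapp e .
\]
Figure~\ref{fig:syntax} gives the syntax and typing. In $K[F]$ the frame $F$ is
innermost, so that $(K[F])[e]=K[F[e]]$. Terms are taken up to renaming of bound
variables, and substitution avoids capture.

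\begin{figure}[t]
\small
\[
\begin{array}{lrcl}
 \text{types} & \tau,\alpha,\beta,\gamma,\delta &::=&
   \Nat\mid \tau/\alpha\to\tau'/\beta\mid\tcont{\tau}{\alpha}\\
 \text{expressions} & e &::=&
   x\mid v\mid b(e,e')\mid\eif{e}\mid\ereset{e}\mid\eshift{x}{e}\\
 \text{values} & v &::=& n\mid\erec{e}\mid\econt{K}\\
 \text{frames} & F &::=& b(\hole,e')\mid b(v,\hole)\mid\eif{\hole}\\
 \text{contexts} & K &::=& \hole\mid K[F]\\
 \text{metacontinuations} & \mk &::=& []\mid K\cc\mk
\end{array}
\]
\begin{mathpar}
 \inferrule[Var]{x:\tau\in\Gamma}{\Gamma\vp x:\tau}
 \and
 \inferrule[Num]{ }{\Gamma\vp n:\Nat}
 \and
 \inferrule[Rec]{\Gamma,f:\tau/\alpha\to\tau'/\beta,x:\tau;\alpha\vdash e:\tau';\beta}
   {\Gamma\vp\erec{e}:\tau/\alpha\to\tau'/\beta}
 \and
 \inferrule[Pure]{\Gamma\vp e:\tau}{\Gamma;\alpha\vdash e:\tau;\alpha}
 \and
 \inferrule[Reset]{\Gamma;\gamma\vdash e:\gamma;\beta}{\Gamma\vp\ereset{e}:\beta}
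 \and
 \inferrule[Shift]{\Gamma,x:\tcont{\tau}{\alpha};\gamma\vdash e:\gamma;\beta}
   {\Gamma;\alpha\vdash\eshift{x}{e}:\tau;\beta}
 \and
 \inferrule[If]{\Gamma;\gamma\vdash e:\Nat;\beta\\
   \Gamma;\alpha\vdash e_1:\tau;\gamma\\ \Gamma;\alpha\vdash e_2:\tau;\gamma}
   {\Gamma;\alpha\vdash\eif{e}:\tau;\beta}
 \and
 \inferrule[Bin]{\Gamma;\gamma\vdash e:\tau_1;\beta\\
   \Gamma;\delta\vdash e':\tau_2;\gamma\\ C_b}
   {\Gamma;\alpha\vdash b(e,e'):\tau;\beta}
 \and
 \inferrule[Cont]{\Gamma,x:\tau\vp\ereset{K[x]}:\alpha\\ x\text{ fresh}}
   {\Gamma\vp\econt{K}:\tcont{\tau}{\alpha}}
\end{mathpar}
\[
 C_b\ \text{ is }\
 \begin{cases}
  \tau_1=(\tau_2/\alpha\to\tau/\delta) & \text{for } e\ e',\\
  \tau_1=\tau_2=\tau=\Nat\text{ and }\delta=\alpha & \text{for } e'\oplus e,\\
  \tau_2=\tcont{\tau_1}{\tau}\text{ and }\delta=\alpha & \text{for } e'\kapp e.
 \end{cases}
\]
\caption{The language $\lang$ and its type system.}
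\label{fig:syntax}
\end{figure}

The type system goes back to Danvy and Filinski~\cite{DF89}. In
$\Gamma;\alpha\vdash e:\tau;\beta$, the continuation of $e$ maps $\tau$ to $\alpha$,
and the enclosing delimiter produces a $\beta$. The judgment $\vp$ is for pure
expressions. Rule \textsc{Bin} is the three binary rules of~\cite{Source} written
as one. Rule \textsc{Cont} is an addition, used to type the continuations that are
captured at run time. It only enlarges the set of well-typed programs, so adequacy
for this system implies adequacy for the original one.

\begin{figure}[t]
\small
\[
\begin{array}{lrclc}
 &&&& \text{cost}\\
 \text{(s1)} & \cterm{e} &\mapsto& \ceval{e,\hole,[]} & 0\\
 \text{(s2)} & \ceval{v,K,\mk} &\mapsto& \ccont{K,v,\mk} & 0\\
 \text{(s3)} & \ceval{b(e,e'),K,\mk} &\mapsto& \ceval{e,K[b(\hole,e')],\mk} & 0\\
 \text{(s4)} & \ceval{\eif{e},K,\mk} &\mapsto& \ceval{e,K[\eif{\hole}],\mk} & 0\\
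 \text{(s5)} & \ccont{K[b(\hole,e')],v,\mk} &\mapsto& \ceval{e',K[b(v,\hole)],\mk} & 0\\
 \text{(s6)} & \ccont{\hole,v,\mk} &\mapsto& \cmcont{\mk,v} & 0\\[4pt]
 \text{(op)} & \ccont{K[\hole\oplus n_2],n_1,\mk} &\mapsto&
    \ceval{\overline{n_1\oplus n_2},K,\mk} & 0\\
 \text{(if)} & \ccont{K[\eif{\hole}],n,\mk} &\mapsto& \ceval{e_{\br(n)},K,\mk} & 0\\[4pt]
 \text{(call)} & \ccont{K[u\ \hole],v,\mk} &\mapsto& \ceval{e[u/f,v/x],K,\mk} & 1\\
 \text{(resume)} & \ccont{K[\hole\kapp v],\econt{K'},\mk} &\mapsto&
    \ccont{K',v,K\cc\mk} & 2\\
 \text{(reset)} & \ceval{\ereset{e},K,\mk} &\mapsto& \ceval{e,\hole,K\cc\mk} & 1\\
 \text{(shift)} & \ceval{\eshift{x}{e},K,\mk} &\mapsto&
    \ceval{e[\econt{K}/x],\hole,\mk} & 1\\
 \text{(pop)} & \cmcont{K\cc\mk,v} &\mapsto& \ccont{K,v,\mk} & 1\\
 \text{(halt)} & \cmcont{[],v} &\mapsto& \cret{v} & 1
\end{array}
\]
\caption{The abstract machine, with a cost for each transition. In (call), $u$ is
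$\erec{e}$.}
\label{fig:machine}
\end{figure}

Figure~\ref{fig:machine} gives the machine, which follows Biernacka et
al.~\cite{BBD05}. At most one rule applies to any configuration. Configurations
$\cret{v}$ are \emph{final}, and any other configuration without a transition is
\emph{stuck}. A configuration is \emph{safe} if no stuck configuration is reachable
from it. The cost of a run is the sum of the costs of its transitions.

Each non-final configuration has a \emph{readback}, consisting of an expression and
a metacontinuation:
\[
\begin{array}{l|cccc}
 \text{configuration} & \cterm{e} & \ceval{e,K,\mk} & \ccont{K,v,\mk} & \cmcont{\mk,v}\\ \hline
 \text{readback} & (e,[]) & (K[e],\mk) & (K[v],\mk) & (v,\mk)
\end{array}
\]
The \emph{search rules} (s1)--(s6) leave the readback unchanged. We will define both
the denotation and the typing of a configuration through its readback, so neither
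soundness nor type safety requires any work for these rules.

\begin{lemma}[Rank]\label{lem:rank}
There is a function $\rank$ from configurations to $\Nat$ that strictly decreases
along every transition of cost $0$.
\end{lemma}
\begin{proof}
Give weights to expressions and frames as follows:
\begin{align*}
 |b(e,e')|&=|e|+|e'|+4, & |b(\hole,e')|&=|e'|+3,\\
 |\eif{e}|&=|e|+|e_1|+|e_2|+1, & |\eif{\hole}|&=|e_1|+|e_2|,\\
 |e|&=1\quad\text{for all other $e$}, & |b(v,\hole)|&=2.
\end{align*}
In particular every value has weight $1$. Let $|K|$ be the sum of the weights of the
frames of $K$. Put
\[
 \rank\cterm{e}=|e|+2,\quad
 \rank\ceval{e,K,\mk}=|e|+|K|+1,\quad
 \rank\ccont{K,v,\mk}=|K|+1,
\]
and give the remaining configurations rank $0$. Each of (s1)--(s6) and (op) lowers the
rank by exactly $1$. Rule (if) lowers it by the weight of the discarded branch,
which is at least $1$.
\end{proof}

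\subsection{Denotational Semantics of \texorpdfstring{$\lang$}{the Language}}

Figure~\ref{fig:sem} interprets expressions as trees and contexts as functions on
trees, by simultaneous structural recursion. The environment $\rho$ maps variables
to trees; we omit it when it is fixed or empty. The interpretation uses the
homomorphism $\PP$, which hands the result of a computation to the stack:
\[
 \PP(t)=\getval(t,\lambda a.\,\Vis_{\mathtt{pop}}(\Next(a),\mathsf{abort})),
\]
where $\mathsf{abort}$ is the empty function. Write $H_K=\PP\circ\sem{K}$.
Metacontinuations and configurations are interpreted by
\begin{gather*}
 \sem{[]}=[],\qquad \sem{K\cc\mk}=\lat H_K\cc\sem{\mk},\qquad
 \sem{\cret{v}}=(\sem{v},[]),\\
 \sem{c}=(\PP(\sem{e}),\sem{\mk})\quad\text{if $c$ has readback $(e,\mk)$.}
\end{gather*}
The last line summarizes the four clauses of~\cite{Source} for non-final
configurations.

\begin{figure}[t]
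\small
\begin{align*}
 \sem{x}_\rho&=\rho(x) \qquad\qquad \sem{n}_\rho=\Ret(n)\\
 \sem{\erec{e}}_\rho&=\text{the unique $\varphi$ with }
   \varphi=\Fun(\Next(\lambda t.\,\sem{e}_{\rho[f\mapsto\varphi,\,x\mapsto t]}))\\
 \sem{\econt{K}}_\rho&=\Fun(\Next(\lambda t.\,\Tick(\PP(\sem{K}_\rho(t)))))\\
 \sem{e_1\ e_2}_\rho&=\getval(\sem{e_1}_\rho,\lambda a.\,a\bullet\sem{e_2}_\rho)\\
 \sem{e_1\oplus e_2}_\rho&=\NatOp(\sem{e_1}_\rho,\sem{e_2}_\rho)\\
 \sem{\eif{e}}_\rho&=\IfT(\sem{e}_\rho,\sem{e_1}_\rho,\sem{e_2}_\rho)\\
 \sem{e_1\kapp e_2}_\rho&=\getval(\sem{e_2}_\rho,\lambda a.\,
   \getfun(\sem{e_1}_\rho,\lambda g.\,\Vis_{\mathtt{appcont}}((\Next(a),g),\mathsf{id})))\\
 \sem{\ereset{e}}_\rho&=\Vis_{\mathtt{reset}}(\Next(\PP(\sem{e}_\rho)),\mathsf{id})\\
 \sem{\eshift{x}{e}}_\rho&=\Vis_{\mathtt{shift}}
   (\lambda\kappa.\,\Next(\PP(\sem{e}_{\rho[x\mapsto\kappa^\dagger]})),\mathsf{id}),\\
 &\qquad\text{where }\kappa^\dagger=\Fun(\Next(\lambda t.\,\TauC(\kappa(\Next(t)))))\\
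 \sem{\hole}_\rho&=\mathsf{id}\qquad\qquad
 \sem{K[F]}_\rho=\sem{K}_\rho\circ\sem{F}_\rho
\end{align*}
\caption{The interpretation. For a frame $F$, the tree $\sem{F}_\rho(t)$ is given by
the clause for the outermost constructor of $F$, with $t$ as the denotation of the hole.}
\label{fig:sem}
\end{figure}

\begin{lemma}[Compositionality]\label{lem:comp}
For every environment $\rho$:
\begin{enumerate}
\item $\sem{v}_\rho$ is a tree value;
\item $\sem{e[v/x]}_\rho=\sem{e}_{\rho[x\mapsto\sem{v}_\rho]}$;
\item $\sem{K[e]}_\rho=\sem{K}_\rho(\sem{e}_\rho)$, and $\sem{K}_\rho$ is a homomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is read off the three clauses for values.

Each clause uses its subterms only through their denotations. Structural induction
on expressions and contexts therefore shows first that a denotation depends on $\rho$
only at the free variables, and then that (2) holds. In the case of $\mathsf{rec}$,
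the induction hypothesis shows that the two sides solve the same guarded equation.

For (3), by induction on $K$ it suffices to consider one frame, for which the
equation holds by definition. The frames $\hole\ e$ and $e\kapp\hole$ denote maps of
the form $\getval(-,f)$. By (1) and~\eqref{eq:ops}, the frames $v\ \hole$ and
$\hole\kapp v$ denote $\sem{v}\bullet(-)$ and a map of the form $\getfun(-,f)$. The
other three frames denote $\NatOp(\sem{e},-)$, $\NatOp(-,\sem{v})$ and
$\IfT(-,\sem{e_1},\sem{e_2})$. All of these appear in~\eqref{eq:homs}.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $c\mapsto c'$ is a transition of cost $j$, then
$\sem{c}_\rho\istep^j\sem{c'}_\rho$ for every $\rho$.
\end{theorem}
\begin{proof}
Search rules preserve the readback, and hence the denotation. For the other rules we
use the notation of Figure~\ref{fig:machine} and put $\sigma=\sem{\mk}$. By
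Lemma~\ref{lem:comp}(3), $H_K$ is a homomorphism, and a configuration with readback
$(K[e],\mk)$ denotes $(H_K(\sem{e}),\sigma)$. In (op) and (if), the redex and its
result have the same denotation by~\eqref{eq:ops}, so $\sem{c}=\sem{c'}$.

In each remaining case we compute $\sem{c}$ by~\eqref{eq:hom} and~\eqref{eq:ops}, and
then reduce:
\begin{align*}
 \text{(call)}\quad
 &(\Tick(H_K(t)),\sigma)\istep(H_K(t),\sigma),
   \quad\text{where } t=\sem{e}_{\rho[f\mapsto\sem{u},\,x\mapsto\sem{v}]};\\
 \text{(resume)}\quad
 &(\Vis_{\mathtt{appcont}}((\Next(\sem{v}),\Next(\Tick\circ H_{K'})),\lat H_K),\sigma)\\
 &\qquad\istep(\Tick(H_{K'}(\sem{v})),\lat H_K\cc\sigma)
   \istep(H_{K'}(\sem{v}),\lat H_K\cc\sigma);\\
 \text{(reset)}\quad
 &(\Vis_{\mathtt{reset}}(\Next(\PP(\sem{e})),\lat H_K),\sigma)
   \istep(\PP(\sem{e}),\lat H_K\cc\sigma);\\
 \text{(shift)}\quad
 &(\Vis_{\mathtt{shift}}(\lambda\kappa.\,\Next(\PP(\sem{e}_{\rho[x\mapsto\kappa^\dagger]})),
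   \lat H_K),\sigma)
   \istep(\PP(\sem{e}_{\rho[x\mapsto(\lat H_K)^\dagger]}),\sigma);\\
 \text{(pop)}\quad
 &(\Vis_{\mathtt{pop}}(\Next(\sem{v}),\mathsf{abort}),\lat H_K\cc\sigma)
   \istep(H_K(\sem{v}),\sigma);\\
 \text{(halt)}\quad
 &(\Vis_{\mathtt{pop}}(\Next(\sem{v}),\mathsf{abort}),[])\istep(\sem{v},[]).
\end{align*}
The last state is $\sem{c'}$ in every case. For (call) this is Lemma~\ref{lem:comp}(2),
applied twice. For (shift) it is the same lemma together with
$(\lat H_K)^\dagger=\sem{\econt{K}}$, which holds because
$\TauC((\lat H_K)(\Next(t)))=\Tick(H_K(t))$. The other four cases are immediate.
\end{proof}

\subsection{Type Safety and Adequacy}

We can now state the main theorem.

\begin{theorem}[Adequacy]\label{thm:adequacy}
If $\emptyset;\Nat\vdash e:\Nat;\Nat$ and
$(\PP(\sem{e}_\emptyset),[])\istep^*(\Ret(n),\sigma)$ for some number $n$ and some
stack $\sigma$, then $\cterm{e}\mapsto^*\cret{n}$.
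\end{theorem}

The semantic part of the proof does not mention types.

\begin{proposition}[Adequacy for safe configurations]\label{prop:exact}
Let $c$ be safe. Then $\sem{c}\istep^m(\Ret(n),\sigma)$ if and only if $\sigma=[]$ and
there is a run $c\mapsto^*\cret{n}$ of cost $m$.
\end{proposition}
\begin{proof}
The ``if'' direction is Theorem~\ref{thm:sound}, iterated. For the converse we use
lexicographic induction on $(m,\rank(c))$.

If $c=\cret{v}$, then $\sem{c}=(\sem{v},[])$ does not reduce. So $m=0$, $\sigma=[]$ and
$\sem{v}=\Ret(n)$. Values other than numerals denote trees of the form $\Fun(g)$, and
therefore $v=n$.

Otherwise safety gives a transition $c\mapsto c'$, of cost $j$ say, and $c'$ is safe.
Theorem~\ref{thm:sound} gives $\sem{c}\istep^j\sem{c'}$. By Lemma~\ref{lem:det} we have
$j\le m$ and $\sem{c'}\istep^{m-j}(\Ret(n),\sigma)$. If $j>0$ then $m-j<m$, and if $j=0$
then $\rank(c')<\rank(c)$ by Lemma~\ref{lem:rank}. The induction hypothesis thus yields
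$\sigma=[]$ and a run $c'\mapsto^*\cret{n}$ of cost $m-j$, to which we prepend
$c\mapsto c'$.
\end{proof}

It remains to see that well-typed programs are safe. This is a purely syntactic
statement, which we prove in the style of Wright and Felleisen~\cite{WF94}. We omit
empty typing environments, and use three basic properties of the rules.
\begin{itemize}
\item \emph{Inversion.} Only variables, values and resets have pure typings. For such
  an expression, $\Gamma;\alpha\vdash e:\tau;\beta$ can only come from \textsc{Pure},
  so $\alpha=\beta$ and $\Gamma\vp e:\tau$. Every other judgment can only come from
  the rule for the outermost constructor.
\item \emph{Canonical forms.} By inversion, a value of type $\Nat$ is a numeral, a value
  of function type is a $\mathsf{rec}$, and a value of continuation type is a
  $\mathsf{cont}$.
\item \emph{Weakening and substitution.} Both judgments are preserved by enlarging
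  $\Gamma$. They are also preserved by removing $x:\tau$ from $\Gamma$ and substituting
  for $x$ a value $v$ with $\vp v:\tau$. Each claim is an induction on derivations. In
  the second, a use of \textsc{Var} for $x$ is replaced by the weakened typing of $v$,
  and every other rule is reapplied.
\end{itemize}
Inversion of \textsc{Cont} followed by substitution gives
\begin{equation}\label{eq:plug}
 \vp\econt{K}:\tcont{\tau}{\beta}\ \text{ and }\ \vp v:\tau
 \quad\Longrightarrow\quad \vp\ereset{K[v]}:\beta .
\end{equation}

\begin{lemma}[Decomposition]\label{lem:decomp}
If $\vp\ereset{K[e]}:\beta$, then there are types $\tau$ and $\alpha$ such that
\begin{enumerate}
\item[(a)] $\alpha\vdash e:\tau;\beta$;
\item[(b)] for all $\Gamma,e',\beta'$, if $\Gamma;\alpha\vdash e':\tau;\beta'$ then
  $\Gamma\vp\ereset{K[e']}:\beta'$;
\item[(c)] $\vp\econt{K}:\tcont{\tau}{\alpha}$.
\end{enumerate}
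\end{lemma}
\begin{proof}
Part (c) follows by \textsc{Cont} from (b), with $\Gamma=x:\tau$, $e'=x$ and
$\beta'=\alpha$. We prove (a) and (b) by induction on $K$, for all $e$. For $K=\hole$,
invert \textsc{Reset} and take $\tau=\alpha=\gamma$.

For $K=K_0[F]$, the induction hypothesis for $K_0$ and $F[e]$ gives a derivation of
$\alpha_0\vdash F[e]:\tau_0;\beta$. Its last rule is \textsc{If} or \textsc{Bin}.
\begin{itemize}
\item If $F$ is $\eif{\hole}$ or $b(\hole,e_1)$, the first premise has the form
  $\alpha\vdash e:\tau;\beta$, which is (a). In both rules the metavariable $\beta$
  occurs only in that premise and in the conclusion. So we may replace the premise by
  $\Gamma;\alpha\vdash e':\tau;\beta'$, weaken the others, and reapply the rule.
\item If $F$ is $b(v,\hole)$, inverting the first premise gives $\gamma=\beta$ and
  $\vp v:\tau_1$. The second premise then has the form $\alpha\vdash e:\tau;\beta$,
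  which is (a). Since also $\Gamma;\beta'\vdash v:\tau_1;\beta'$, and $C_b$ mentions
  neither $\beta$ nor $\gamma$, we may reapply the rule to $v$ and $e'$ with $\beta'$ in
  place of both.
\end{itemize}
Either way we obtain $\Gamma;\alpha_0\vdash F[e']:\tau_0;\beta'$, and (b) for $K_0$ gives
(b) for $K$.
\end{proof}

We write $\mk:\tau$ when $\mk$ accepts values of type $\tau$. Formally, $[]:\Nat$, and
$(K\cc\mk):\tau$ whenever $\vp\econt{K}:\tcont{\tau}{\beta}$ and $\mk:\beta$ for some
$\beta$. A configuration with readback $(e,\mk)$ is \emph{well typed} if
\[
 \vp\ereset{e}:\beta\quad\text{and}\quad\mk:\beta\qquad\text{for some }\beta .
\]
A final configuration is well typed if its value is a numeral.

\begin{lemma}[Type safety]\label{lem:safe}
Every well-typed configuration is safe.
\end{lemma}
\begin{proof}
As the machine is deterministic, it suffices to show that a well-typed non-final $c$
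has a transition to a well-typed configuration. Let $\beta$ be as in the definition
above. If a search rule applies, the readback is unchanged and we are done. Assume that
none does.

Suppose $c=\cmcont{\mk,v}$. Inverting $\vp\ereset{v}:\beta$ gives $\vp v:\beta$. If
$\mk=[]$, then $\beta=\Nat$ and (halt) returns a numeral. Otherwise (pop) applies, and
its target is well typed by~\eqref{eq:plug}.

In all other cases $c$ has readback $(K[e_0],\mk)$, in one of two ways. Either
$c=\ceval{e_0,K,\mk}$, where $e_0$ is a variable, a shift or a reset. Or
$c=\ccont{K[F],v',\mk}$, where $e_0=F[v']$ is $\eif{v'}$ or $b(v,v')$. Take $\tau$ and
$\alpha$ from Lemma~\ref{lem:decomp} for $K$ and $e_0$. By (a), $e_0$ is typed in the
empty environment, so it is not a variable. We invert (a) for the other shapes.
\begin{itemize}
\item $e_0=\eshift{x}{e}$. Rule (shift) applies. The premise of \textsc{Shift} gives
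  $x:\tcont{\tau}{\alpha}\vp\ereset{e}:\beta$. By (c) and substitution,
  $\vp\ereset{e[\econt{K}/x]}:\beta$.
\item $e_0=\ereset{e}$. Rule (reset) applies. We have $\vp\ereset{e}:\tau$ and
  $\alpha=\beta$, so $(K\cc\mk):\tau$ by (c).
\item $e_0=\eif{v'}$. The value $v'$ is a numeral, so (if) applies. In \textsc{If} we have
  $\gamma=\beta$, so $\alpha\vdash e_i:\tau;\beta$ for both $i$. Now use (b).
\item $e_0=b(v,v')$. In \textsc{Bin} we have $\delta=\gamma=\beta$, $\vp v:\tau_1$ and
  $\vp v':\tau_2$. We use $C_b$ and canonical forms.
  \begin{itemize}
  \item If $e_0=v\ v'$, then $v$ is $\erec{e}$ with
    $f:\tau_1,x:\tau_2;\alpha\vdash e:\tau;\beta$. Rule (call) applies; use substitution
    and (b).
  \item If $e_0=v'\oplus v$, then both values are numerals, $\tau=\Nat$ and
    $\alpha=\beta$. Rule (op) applies; use (b) for the resulting numeral.
  \item If $e_0=v'\kapp v$, then $\alpha=\beta$ and $v'$ is some $\econt{K'}$ of type
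    $\tcont{\tau_1}{\tau}$. Rule (resume) applies. We have $\vp\ereset{K'[v]}:\tau$
    by~\eqref{eq:plug}, and $(K\cc\mk):\tau$ by (c).
  \end{itemize}
\end{itemize}
In each case the target of the transition is well typed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
Rule \textsc{Reset} gives $\vp\ereset{e}:\Nat$, so $\cterm{e}$ is well typed. It is safe
by Lemma~\ref{lem:safe}, and its denotation is $(\PP(\sem{e}),[])$.
Proposition~\ref{prop:exact} now gives $\cterm{e}\mapsto^*\cret{n}$.
\end{proof}

\section{Discussion and Related Work}
\label{sec:related}

We close with two comments on the hypotheses of the theorem, and a comparison with
earlier work.

\paragraph{Why types are needed.}
Safety cannot be dropped from Proposition~\ref{prop:exact}. The program
$e=(\erec{x})\kapp 0$ gets stuck, because it resumes a function as though it were a
continuation. The model represents both by $\Fun$, and
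$(\PP(\sem{e}),[])\istep(\Ret(0),[\lat\PP])$. Our proof uses types only to exclude
stuck programs.

\paragraph{Reduction inside and outside the logic.}
In~\cite{Source} a single reduction is defined as an Iris formula, in which equality is
read as $=_i$ at index $i$. Theorem~\ref{thm:adequacy} also holds if its hypothesis is
taken to be that, for some $m$, the formula for $s\istep^m(\Ret(n),\sigma)$ is valid,
where $s$ is the initial state. Indeed, suppose that $s_0=_{i+1}s_1$ and that the formula
for $s_1\istep s_2$ holds at index $i+1$. Then the trees of $s_0$ and $s_1$ have the same
outermost constructor, and since reifiers are non-expansive, $s_0\istep s_0'$ for some
$s_0'=_i s_2$. Applying this $m$ times, from index $m$ downwards, gives
$s\istep^m s'$ with $s'=_0(\Ret(n),\sigma)$. Hence $s'=(\Ret(n),\sigma')$ for some
$\sigma'$, and the theorem applies.

On any reading, $m$ must be quantified outside the logic, or the statement itself is
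false. The well-typed loop $(\erec{f\ x})\ 0$ has initial state $(\omega,[])$ with
$\omega=\Tick(\omega)$, and $\omega=_i\Tick^{i+1}(\Ret(0))$ for every $i$. This is a known
feature of termination in guarded type theory; see, for example,~\cite{GDN25}.

\paragraph{Adequacy for guarded models.}
The model and its soundness and adequacy theorems are due to Stepanenko et
al.~\cite{ESOP25,Source}. Lemma~\ref{lem:comp} and Theorem~\ref{thm:sound} follow their
soundness argument, with the number of reductions recorded. To our recollection their Rocq
development also annotates transitions with step counts, and we claim no novelty for that
part. Our contribution is the observation that this calculation, a rank and syntactic type
safety already imply adequacy.

Counting steps in a guarded model goes back at least to Paviotti, M{\o}gelberg and
Birkedal~\cite{PMB15} and M{\o}gelberg and Paviotti~\cite{MP19}. Those papers prove
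adequacy with a logical relation, as do Frumin et al.~\cite{FTB24} and, more recently,
Stepanenko, Bahr and M{\o}gelberg~\cite{Garlene} for a $\lambda$-calculus with fixpoints.
Closer in spirit to our proof is the work of Graf, Peyton Jones and Keidel~\cite{GPK24},
who show that a denotational interpreter for an untyped call-by-need language reproduces
the traces of an abstract machine. There every transition is visible in the denotation.
Here some are not, and the model identifies values that the machine distinguishes. These
two differences account for Lemmas~\ref{lem:rank} and~\ref{lem:safe}.

\paragraph{Simulations and type safety.}
The pattern of Proposition~\ref{prop:exact} is taken from Leroy's account of
CompCert~\cite{Leroy09}. A forward simulation into a deterministic target, with a measure
that rules out infinite stuttering, yields a backward simulation for safe programs.
Lemma~\ref{lem:decomp} is a replacement lemma in the sense of~\cite{WF94}, adapted to
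answer types. Syntactic type soundness for \texttt{shift} and \texttt{reset} is well known;
see Asai and Kameyama~\cite{AK07}, and Biernacka and Biernacki~\cite{BB09} for typed
contexts. We have included a proof so that nothing has to be transferred from a different
calculus.

\paragraph{Scope.}
The logical relation of~\cite{Source} also provides a compositional notion of semantic
typing, and its program logic is used to verify programs that combine several effects.
Our argument replaces these tools only in the proof of adequacy. Unlike the development
of~\cite{Source}, it has not been checked in a proof assistant.

\end{document}
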